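# The Jacquet–Rallis relative trace formulae for integrable test functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the two coarse relative trace formulae of Jacquet–Rallis to weighted $L^1$ spaces of test functions, with both sides absolutely convergent. For linear groups the weight is the $|\mathrm{Re}\,s|$-th power of a natural height, and this exponent is optimal. On the line $\mathrm{Re}\,s=0$ a logarithmic weight suffices, and it cannot be dropped in general. For unitary groups no weight is needed and no smaller weight is possible, with one exception: for $U(1,1)\times U(2,1)$ the unweighted estimate is false and a logarithm suffices.

## Introduction

### 0.1 The context

Jacquet and Rallis [JR] study the Gan–Gross–Prasad conjecture by comparing two relative trace formulae. This article asks for which test functions these formulae hold.

Let $E/F$ be a quadratic extension of number fields, with quadratic character $\eta$. Let $\tilde V=V\oplus Fe_0$, with $\dim V=n\ge1$ and $N=n+1$. Put $G=\mathrm{GL}(V)\subset\tilde G=\mathrm{GL}(\tilde V)$, and let $G_E,\tilde G_E$ be the restrictions of scalars from $E$. A nondegenerate Hermitian form on $\tilde V_E$ with $e_0\perp V_E$ defines unitary groups $U\subset\tilde U$. There are two cases.

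* **(L)** $\mathbf G=G_E\times\tilde G_E$, $\mathbf G_1=G_E$ (diagonal) and $\mathbf G_2=G\times\tilde G$. We put $|x|=|\det x|_E^{1/2}$ on $\mathbf G_1(\mathbb A)$ and $\eta(h,\tilde h)=\eta(\det h)^{n+1}\eta(\det\tilde h)^n$.
* **(U)** $\mathbf G=U\times\tilde U$ and $\mathbf G_1=\mathbf G_2=U$ (diagonal). Both characters are trivial, and $s=0$.

For $f\in C_c^\infty(\mathbf G(\mathbb A))$ and $s\ne\pm1$, Zydor [Z] regularized the integral
$$\int_{[\mathbf G_1]}\int_{[\mathbf G_2]}\sum_{\gamma\in\mathbf G(F)}f(x^{-1}\gamma y)\,|x|^s\eta(y)\,dy\,dx$$
and proved the identity
$$\sum_\chi I_\chi(s,f)=\sum_{\mathfrak o}I_{\mathfrak o}(s,f).\tag{0.1}$$
Here $\chi$ runs over cuspidal data and $\mathfrak o$ over geometric classes. In case (U) the terms are written $J_\chi(f)$ and $J_{\mathfrak o}(f)$.

Chaudouard–Zydor [CZ] and Beuzart-Plessis–Chaudouard–Zydor [BCZ] extended the formulae to Schwartz functions. Lu [Lu] did so with a general character of $\mathbf G_1$. Boisseau [B] has taken a step towards refining the spectral side. Schwartz functions have compact support at the finite places and decay faster than any power at infinity.

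For Arthur's trace formula much less is required. Finis–Lapid–Müller [FLM] and Finis–Lapid [FL] proved that both sides are continuous on functions with integrable derivatives; see [W] for the twisted geometric side. Such a result allows one to insert $L$-functions into the formula. We know of no analogue for (0.1). One obstacle is that the truncated Jacquet–Rallis integrals grow exponentially in the truncation parameter, whereas Arthur's grow polynomially.

### 0.2 Our results

With the usual meaning of $K$, $H_0$ and $\rho$ for $\mathbf G$, define
$$\mathrm{ht}(g)=\max_{k\in K}e^{-\rho(H_0(kg))}\ \ge 1 .$$
This height is submultiplicative and bi-$K$-invariant. On $\mathrm{GL}_m(\mathbb A_E)$ it equals $\prod_v\prod_j|t_{j,v}|_v^{(m+1-2j)/2}$, where the $t_{j,v}$ are the entries of the Cartan decomposition in decreasing order.

A *weight* is a positive measurable function $\omega$ with $\omega(agb)\ll\omega(g)$ for $a,b$ in any compact set. Let $\mathcal C(\omega)$ be the space of smooth functions on $\mathbf G(\mathbb A)$ that are bi-invariant under some compact open subgroup $K_0\subset\mathbf G(\mathbb A_f)$, called the level, and satisfy
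$$\|f\|_{\omega,l}=\sum_{D,D'}\int_{\mathbf G(\mathbb A)}|D*f*D'|\,\omega<\infty\quad\text{for all }l .$$
Here $D,D'$ run over a basis of the elements of degree at most $l$ in the enveloping algebra. For $\sigma\in\mathbb R$ put
$$\omega_\sigma=\mathrm{ht}^{|\sigma|}\min\bigl(1+|\sigma|^{-1},\,1+\log\mathrm{ht}\bigr)^{e_n},\qquad e_2=2,\quad e_n=1\ \ (n\ne2).$$
For fixed $\sigma\neq0$ this is equivalent to $\mathrm{ht}^{|\sigma|}$. We always write $\sigma=\mathrm{Re}\,s$.

**Theorem 0.1 (linear groups; cf. §5).** *For every $\sigma_0>0$ there is $l$ such that, for $f\in C_c^\infty(\mathbf G(\mathbb A))$ of any fixed level, $|\sigma|\le\sigma_0$ and $s\neq\pm1$,*
$$\sum_\chi|I_\chi(s,f)|+\sum_{\mathfrak o}|I_{\mathfrak o}(s,f)|\ll\bigl(1+|1-s^2|^{-1}\bigr)^n\,\|f\|_{\omega_\sigma,l}.$$
*All terms extend continuously and equivariantly to $\mathcal C(\omega_\sigma)$. This bound and (0.1) hold on that space.*

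**Theorem 0.2 (unitary groups; cf. §5).** *Let $\omega=1$, unless $V_E$ is a hyperbolic plane, in which case let $\omega=1+\log\mathrm{ht}$. There is $l$ such that, for $f\in C_c^\infty(\mathbf G(\mathbb A))$ of any fixed level,*
$$\sum_\chi|J_\chi(f)|+\sum_{\mathfrak o}|J_{\mathfrak o}(f)|\ll\|f\|_{\omega,l}.$$
*All terms extend continuously and invariantly to $\mathcal C(\omega)$. This bound and (0.1) hold on that space.*

In particular, outside the exceptional case, inserting a Hecke operator changes the unitary bound only by the degree of that operator. Both theorems also cover the test functions attached in [FL] to partial $L$-functions in a right half-plane. These have noncompact support at infinitely many places.

Call a weight $\omega$ *admissible at $s$* if for each level there is $l$ with $\sum_{\mathfrak o}|I_{\mathfrak o}(s,f)|\ll\|f\|_{\omega,l}$.

**Theorem 0.3 (cf. §6).**

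1. *In case (L), if $\sigma\neq0$, no weight that is $o(\mathrm{ht}^{|\sigma|})$ as $\mathrm{ht}\to\infty$ is admissible at $s$.*
2. *In case (L), the set of $s\in i\mathbb R$ at which the weight $1$ is admissible is meagre.*
3. *In case (U), every admissible weight is bounded below by a positive constant.*
4. *If $V_E$ is a hyperbolic plane, even the sum $\sum_{\mathfrak o}J_{\mathfrak o}$ has no continuous extension to $\mathcal C(1)$.*

We do not determine the best power of the logarithm where one occurs. In particular we do not decide whether it can be dropped at the single point $s=0$ in case (L).

As in [FL], we majorize Bruhat cells by intertwining operators applied to spherical vectors. In case (L) we use instead the intertwining periods of Jacquet–Lapid–Rogawski [JLR] and their reduction to rank one. The two combinatorial lemmas of the appendix show that the resulting decay offsets the exponential growth. In case (L) there is no margin, so the projections onto cuspidal data must be handled without loss. Lemma 3.1 does this; the corresponding bounds in [BCZ, §2] lose a power of the norm.

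## 1. Prolegomena

### 1.1 Notation

We use the standard notation of [Z, §1]. We write $P_0=M_0N_0$ for a minimal parabolic subgroup of $\mathbf G$, $\mathcal W$ for the Weyl group, and $e^X\in A_0^\infty$ for the element with $H_0(e^X)=X$. We put $[\mathbf G]_P=N_P(\mathbb A)M_P(F)\backslash\mathbf G(\mathbb A)$, and $\varphi_P$ denotes a constant term.

The half-sums of positive roots of $\mathbf G_1$ and $\mathbf G_2$ are $\rho_1$ and $\rho_2$. For a reduced root $\beta$, $\rho_\beta$ is the half-sum of the roots that are positive multiples of $\beta$. For $\beta>0$ one has $\rho(\beta^\vee)\ge\rho_\beta(\beta^\vee)$, with equality exactly when $\beta$ is simple.

In case (U), $\omega_\sigma$ means the weight of Theorem 0.2. Implied constants may depend on $K_0$, $\sigma_0$, and auxiliary compact sets and functions. They never depend on the element $g$ below.

### 1.2 Relatively standard parabolic subgroups

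On each factor of $\mathfrak a_0$ we use the coordinates $x_j=\log|t_j|_E$, with basis $(\mathsf e_j)$. On the factor attached to the space of dimension $m\in\{n,N\}$, the coefficients of $\rho$ are $\frac{m-1}2,\frac{m-3}2,\dots$

In case (L), fix an ordered basis of $V$ and insert $e_0$ in a position $q\in\{1,\dots,N\}$. Each $q$ determines a choice of $P_0$. The coordinates of the two factors are indexed by $\{1,\dots,N\}\smallsetminus\{q\}$ and $\{1,\dots,N\}$. Put $\Delta=\{1,\dots,n\}$ and
$$\varpi_i=\mathsf e_1+\dots+\mathsf e_i,\quad d_i=i\quad(i<q);\qquad\varpi_i=-\mathsf e_{i+1}-\dots-\mathsf e_N,\quad d_i=N-i\quad(i\ge q).$$

In case (U), let $r$ and $\tilde r\in\{r,r+1\}$ be the Witt indices of $V_E$ and $\tilde V_E$. Define $P_0$ by a maximal isotropic flag of $\tilde V_E$ extending one of $V_E$. Put $\Delta=\{1,\dots,r\}$ and $\varpi_i=\mathsf e_1+\dots+\mathsf e_i$.

In both cases we embed the $\varpi_i$ diagonally in $\mathfrak a_0$, where they are dominant. The *support* of $w\in\mathcal W$ is $\{i\in\Delta:w\varpi_i\ne\varpi_i\}$.

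For $I\subset\Delta$, let $P_I=M_IN_I$ be the parabolic subgroup of $\mathbf G$ defined by $\sum_{i\notin I}\varpi_i$. Let $\pi_i$ be the constant term along $P_{\Delta\smallsetminus\{i\}}$. The $\pi_i$ are commuting projections, and $\varphi_{P_I}=\prod_{i\notin I}\pi_i\,\varphi$.

Let $\mathcal F$ be the set of all $P_I$, for all $q$. The second factors $\tilde P$ of the $P\in\mathcal F$ are the relatively standard subgroups of [Z]. For $P=P_I$ put
$$P_{(j)}=P\cap\mathbf G_j,\qquad\epsilon_P=(-1)^{|\Delta\smallsetminus I|},\qquad\mathfrak z_P=\textstyle\bigoplus_{i\notin I}\mathbb R\varpi_i .$$
We identify $\mathfrak z_P$ with $\mathfrak a_{\tilde P}$ modulo the centre. For $x$ in $\mathbf G_1(\mathbb A)$ or $\mathbf G_2(\mathbb A)$, let $h_P(x)\in\mathfrak z_P$ be the value of $H_{\tilde P}$ on the first component of $x$. Arthur's functions $\tau,\hat\tau,\Gamma',F^P$ are those attached to $\tilde P$, and we abbreviate $T_{\tilde P}$ to $T$.

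The linear form $\lambda_s(Z)=2(\rho-\rho_1-\rho_2)(Z)+s\log|e^Z|$ is given by
$$\lambda_s(\varpi_i)=\tfrac12(1\pm s)d_i\ \text{ in case (L)},\qquad\lambda_0(\varpi_i)=i\ \text{ in case (U)},\tag{1.1}$$
with the sign $+$ for $i<q$ and $-$ for $i\geq q$.

### 1.3 Zydor's distributions

Let $k_{f,P}$ be the kernel of $f$ on $L^2([\mathbf G]_P)$, and $k_{f,P,\chi}$ its $\chi$-component. Pull the classes $\mathfrak o$ back to $\mathbf G$ and put
$$k_{f,P,\mathfrak o}(x,y)=\sum_{\gamma\in M_P(F)\cap\mathfrak o}\int_{N_P(\mathbb A)}f(x^{-1}\gamma ny)\,dn .$$
For $P\in\mathcal F$, the set $\mathfrak o\cap P$ is stable under $N_P$ [Z, Lemmes 5.3, 6.1]. For $\bullet=\chi$ or $\mathfrak o$, set
$$I^T_\bullet(s,f)=\iint_{[\mathbf G_1]\times[\mathbf G_2]}\sum_{P\in\mathcal F}\epsilon_P\sum_{\delta_1,\delta_2}\hat\tau_P(h_P(\delta_2y)-T)\,k_{f,P,\bullet}(\delta_1x,\delta_2y)\,|x|^s\eta(y)\,dx\,dy,\tag{1.2}$$
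where $\delta_j\in P_{(j)}(F)\backslash\mathbf G_j(F)$.

We use the following results of [Z, Théorèmes 3.1, 3.8, 4.1, 4.7], for $f\in C_c^\infty$ and $T$ sufficiently regular. The integrals $I^T_\chi$ and their sum converge absolutely, and they are polynomial-exponentials in $T$. For $s\ne\pm1$ the purely polynomial part of $I_\chi^T$ is a constant $I_\chi(s,f)$, holomorphic in $s$.

The same holds for $\mathfrak o$. Indeed, the $\mathfrak o$-kernel in (1.2) is the full kernel of $f$ multiplied by a cutoff function of the invariants. Integrating first over $\mathbf G_1$, and over $\tilde G$ in case (L), gives the expressions for $I_{\mathfrak o}^T$ used in [Z, §§5, 6].

### 1.4 Two standard facts

For any $l$, the idempotent of $K_0$ can be written as $\phi*D+\phi'$, with $\phi,\phi'\in C_c^l$ of level $K_0$ and $D$ in the enveloping algebra. It can likewise be written with $D$ on the left [A1, §4]. Hence every $f\in C_c^\infty$ of level $K_0$ is a finite sum of integrals
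$$\int_{\mathbf G(\mathbb A)}(D*f*D')(g)\ \phi_1*\phi_2*\delta_g*\phi_3\ dg,\tag{1.3}$$
where $D,D'$ and the $\phi_j\in C_c^l$ do not depend on $f$. We always take the $\phi_j$ as smooth as required.

**Lemma 1.1** (cf. [A2, §1]). *Let $Q\subset P$ be standard parabolic subgroups and let $A>0$. There are finitely many left-invariant differential operators $D$ with the following property. Let $\varphi$ be a sufficiently differentiable $\ell^1$-valued function on $N_P(\mathbb A)N_Q(F)\backslash\mathbf G(\mathbb A)/K_0$. If $t\geq0$ and $\beta(H_0(x))\ge t-O(1)$ for all roots $\beta$ of $N_Q\cap M_P$, then*
$$\|\varphi(x)-\varphi_Q(x)\|\ll e^{-At}\sum_D\sup_{n\in N_Q(\mathbb A)}\|D\varphi(nx)\| .$$

*Proof.* By duality we may take $\varphi$ scalar. After a left translation by $P_0(F)$, we have $x=pe^Xk$ with $p$ in a fixed compact subset of $P_0(\mathbb A)^1$. Filter $N_Q/N_P$ by $P_0$-stable subgroups with vector quotients, and expand in Fourier series on each quotient. The frequencies lie in a fixed lattice. For $Y\in\mathfrak n_Q$, the vector $\mathrm{Ad}(pe^X)^{-1}Y$ is $O(e^{-ct})$ modulo $\mathfrak n_P$, with $c>0$. Repeated integration by parts bounds the nonzero frequencies. ∎

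## 2. Majorizations

### 2.1 Spherical majorants

Let $\Omega$ be a compact, symmetric, bi-$K$-invariant neighbourhood of $1$, and put $\Phi_g=1_\Omega*\delta_g*1_\Omega$. For $\Omega$ large, $\Phi_g$ dominates $\phi_1*\phi_2*\delta_g*\phi_3$ and its derivatives. Translating $\Phi_g$ on either side by elements of a compact set only amounts to enlarging $\Omega$. We do this without changing notation.

Put $\mathcal S(Z)=e^{\rho(Z)}\int_{P_0(\mathbb A)^1}\Phi_g(e^Zp)\,dp$. The Iwasawa decomposition gives
$$\int_{[P_0]^1}\sum_{\gamma\in P_0(F)}\Phi_g\bigl((pe^X)^{-1}\gamma z\bigr)\,dp=e^{\rho(X+H_0(z))}\,\mathcal S(H_0(z)-X).\tag{2.1}$$

**Lemma 2.1.** *Let $\kappa\ge0$ be bounded, and let $\mu$ lie in the convex hull of $(1+\kappa)\mathcal W\rho$. Let $\nu$ be a convolution of positive measures carried by linearly independent lines of $\mathfrak a_0$, each of mass $O(1)$ on unit segments. Then, uniformly in $Z_0$,*
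$$\int(e^{-\mu}\mathcal S)(Z_0+Z)\,d\nu(Z)\ll\mathrm{ht}(g)^\kappa .$$

*Proof.* The measure $\nu$ has bounded mass on unit balls. After enlarging $\Omega$, it therefore suffices to bound
$$\int_{\mathfrak a_0}e^{-\mu}\mathcal S=\int_{\mathbf G(\mathbb A)}\Phi_g(z)\,e^{(\rho-\mu)(H_0(z))}\,dz .$$
This spherical transform is convex and $\mathcal W$-invariant in $\mu$. At $\mu=(1+\kappa)\rho$ it is at most $\int\Phi_g\,\mathrm{ht}^\kappa\ll\mathrm{ht}(g)^\kappa$. ∎

### 2.2 Reduction to rank one

A *$\beta$-measure* is a positive measure on a half-line $\{-t\beta^\vee:t\ge-C\}$ that gives mass $O(e^{t\rho_\beta(\beta^\vee)})$ to $-[t,t+1]\beta^\vee$. For $\psi\ge0$ on $\mathfrak a_0$, write $\psi^\natural(z)=(e^\rho\psi)(H_0(z))$.

In case (L), let $\xi\in\mathcal W$ satisfy $\xi^2=1$, and put
$$\mathcal B_\xi=\{\gamma\in P_0(F)\backslash\mathbf G(F):\gamma\bar\gamma^{-1}\in P_0\xi P_0\}.$$
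These sets are the $\mathbf G_2(F)$-orbits on $P_0(F)\backslash\mathbf G(F)$ [JLR]. Let $R_\xi$ be a set of representatives of $\{\beta>0:\xi\beta<0\}$ modulo $\beta\mapsto-\xi\beta$.

**Lemma 2.2.**

1. *For $w\in\mathcal W$,*
$$\int_{[N_0]}\sum_{\gamma\in P_0(F)\backslash P_0(F)wP_0(F)}\psi^\natural(\gamma nz)\,dn=e^{\rho(H_0(z))}\int\psi(wH_0(z)+Z)\,d\mathsf m_w(Z),$$
*where $\mathsf m_w$ is a convolution of $\beta$-measures, one for each reduced $\beta>0$ with $w^{-1}\beta<0$.*
2. *In case (L),*
$$\int_{[\mathbf G_2]}\sum_{\gamma\in\mathcal B_\xi}\psi^\natural(\gamma y)\,dy=\int\psi\,d\mathsf m^\xi,$$
*where $\mathsf m^\xi$ is the convolution of a Haar measure on the fixed space $\mathfrak a_0^\xi$ with $\beta$-measures, one for each $\beta\in R_\xi$.*

*Proof.* 1) Let $\alpha$ be simple, with reflection $s_\alpha$ and rank one Levi subgroup $M$. For $z\in M(\mathbb A)^1$, let $c_t(z)$ count the $\gamma\in(P_0\cap M)(F)\backslash M(F)$ with $H_0(\gamma z)\in-[t,t+1]\alpha^\vee$. Unfolding gives $\int_{[M]^1}c_t\ll e^{2t\rho(\alpha^\vee)}$.

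Right translation by a compact set moves $H_0$ by a bounded amount. So the same bound holds for $c_t(z)$ itself on compact sets, and this integer vanishes there for $t<-C$. Integrating over $[N_0\cap M]$, we get
$$\mathrm{vol}\{n\in(N_0\cap M)(\mathbb A):H_0(s_\alpha n)\in-[t,t+1]\alpha^\vee\}\ll1_{t\ge-C}\,e^{2t\rho(\alpha^\vee)}.\tag{2.2}$$
The measure $\mathsf m_{s_\alpha}$ is the image of $e^{\rho(H_0(s_\alpha n))}dn$ under $n\mapsto H_0(s_\alpha n)$, so it is an $\alpha$-measure. If $w=s_\alpha w'$ is longer than $w'$, the factorization of intertwining integrals gives $\mathsf m_w=\mathsf m_{s_\alpha}*(s_\alpha)_*\mathsf m_{w'}$. Induct on the length.

2) Suppose that some simple $\alpha$ has $\xi\alpha<0$ and $\xi\alpha\ne-\alpha$. Then $\xi'=s_\alpha\xi s_\alpha$ is shorter than $\xi$ by $2$, and $\xi'\alpha$ is positive and different from $\alpha$. By uniqueness of minimal galleries of a given type,
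$$\sum_{\gamma\in\mathcal B_\xi}\psi^\natural(\gamma y)=\sum_{\gamma'\in\mathcal B_{\xi'}}\Psi(\gamma'y),\qquad\Psi(z)=\sum_{\gamma\in P_0(F)\backslash P_0(F)s_\alpha P_0(F)}\psi^\natural(\gamma z).$$
Choose $\delta\in\mathbf G(F)$ with $\delta\bar\delta^{-1}=\xi'$, and unfold the orbit $\mathcal B_{\xi'}$. We may then average $\Psi$ over $[N']$, where $N'=N_0\cap\delta\mathbf G_2\delta^{-1}$.

The Lie algebra of $N'$ contains $Y+\xi'\bar Y\xi'$ for $Y$ in the root space of $\alpha$. So $N'$ surjects onto the $\alpha$-root quotient of $N_0$. The function $n\mapsto\Psi(nz)$ factors through that quotient, so its averages over $[N']$ and $[N_0]$ agree. Part 1 gives $\mathsf m^\xi=\mathsf m_{s_\alpha}*(s_\alpha)_*\mathsf m^{\xi'}$. Since $\{\alpha\}\cup s_\alpha R_{\xi'}$ is a choice of $R_\xi$, we can induct. The choice is immaterial, because $\beta^\vee\equiv-\xi\beta^\vee$ modulo $\mathfrak a_0^\xi$.

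If there is no such $\alpha$, then $\xi$ is a product of commuting simple reflections. Let $P=MN$ be the corresponding standard parabolic subgroup, so that $\mathfrak a_P=\mathfrak a_0^\xi$. For $\gamma\in\mathcal B_\xi$, the partial flag $P\gamma$ is fixed by conjugation. Unfold to $(P\cap\mathbf G_2)(F)\backslash\mathbf G_2(\mathbb A)$. Since $\rho=2\rho_2$, the modulus character cancels. We obtain Haar measure on $\mathfrak a_P$, and one factor for each $\mathrm{GL}_2$-block of $M$.

For such a block, we must count the $\gamma\in\mathbb P^1(E)\smallsetminus\mathbb P^1(F)$ with $H_0(\gamma y)\in-[t,t+1]\alpha^\vee$, and integrate over the finite-volume space $[\mathrm{GL}_2]^1$. These $\gamma$ lie in the big cell. In a Siegel set, $y$ is a bounded right translate of $e^{t'\alpha^\vee}$ with $t'\ge0$, and so is $ne^{t'\alpha^\vee}$ for $n$ bounded and upper unipotent. Averaging over $n$ and using (2.2), we see that the count is
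$$\ll1_{t-t'\ge-C}\,e^{2t'\rho(\alpha^\vee)}e^{2(t-t')\rho(\alpha^\vee)}\le1_{t\ge-C}\,e^{2t\rho(\alpha^\vee)}.$$
Multiplication by $e^\rho$ gives an $\alpha$-measure. ∎

### 2.3 The main estimate

The image of $P_I(F)$ in $\mathbf G(F)/\mathbf G_2(F)$ has a simple description. In case (L) it consists of the $\gamma$ with $\gamma\bar\gamma^{-1}\in P_I(F)$, by Hilbert 90. In case (U) it consists of the $(\gamma,\tilde\gamma)$ with $\tilde\gamma\gamma^{-1}\in\tilde P_I(F)$.

So every coset meets a smallest $P_J(F)$. Let $\Sigma_J\subset P_J(F)$ represent the cosets attached to $J$, and put
$$\theta_J^+(x)=\sum_{\gamma\in\Sigma_J}\int_{\mathbf G_2(\mathbb A)}\Phi_g(x^{-1}\gamma y)\,dy,\qquad x\in P_0(F)\backslash\mathbf G(\mathbb A).$$
From now on $X$ denotes $\sum_{i\in\Delta}a_i\varpi_i$ with all $a_i\ge0$. In an integral over $\mathbb R_+^L$ we take $a_i=0$ for $i\notin L$.

**Proposition 2.3.** *There are constants $C,A$ and measurable functions $b_J(X)=b_J(X,g)$ such that, for all $x\in\mathbf G(\mathbb A)$, all $J,L\subset\Delta$ and $|\sigma|\le\sigma_0$,*
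$$\theta_J^+(x)\ll e^{C\|H_0(x)-X\|}\,b_J(X),\tag{2.3}$$
$$\int_{\mathbb R_+^L}|e^X|^\sigma\,e^{-2\rho_1(X)-A\sum_{i\notin J}a_i}\,b_J(X)\,da\ll\omega_\sigma(g).\tag{2.4}$$
*In case (U) with $J=\varnothing$, the right side of (2.4) can be replaced by $1$.*

*Proof.* Put $\bar\theta_J(Z)=\int_{[P_0]^1}\theta_J^+(pe^Z)\,dp$, formed with a larger $\Omega$, and
$$b_J(X)=\int_{\mathfrak a_0}e^{-C_1\|X'\|}\,\bar\theta_J(X+X')\,dX'$$
with $C_1$ large.

Write $x=p_0e^Zk$ modulo $P_0(F)$, with $p_0\in P_0(\mathbb A)^1$ bounded. Since $X$ is dominant, the set of bounded $p\in P_0(\mathbb A)^1$ for which $e^{-Z}pe^Z$ is bounded has measure $\gg e^{-C_2\|Z-X\|}$. For such $p$ and $\|Z'\|\le1$, the point $p_0pe^{Z+Z'}$ is a bounded right translate of $x$. Averaging over $p$ and $Z'$ proves (2.3).

For (2.4), it suffices to replace $b_J(X)$ by $\bar\theta_J(X+X')$ and to prove the bound $e^{O(\|X'\|)}\omega_\sigma(g)$.

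*Case (L).* By (2.1) and Lemma 2.2, $\bar\theta_J(Z_0)$ is the sum, over the involutions $\xi$ of support $J$, of $e^{\rho(Z_0)}\int\mathcal S(Z-Z_0)\,d\mathsf m^\xi(Z)$. Fix $\xi$, take $\mu_0$ from Lemma A.1, and put
$$\kappa=\max\bigl(|\sigma|,(1+\log\mathrm{ht}(g))^{-1}\bigr),\qquad\mu=(1+\kappa)\mu_0 .$$
Since $\rho=2\rho_2$, the integral to be estimated is $e^{(\rho-\mu)(X')}$ times
$$\int_{\mathbb R_+^L}\int(e^{-\mu}\mathcal S)(Z-X-X')\ e^{\mu(Z)}d\mathsf m^\xi(Z)\ e^{-\sum c_ia_i}\,da,\qquad c_i=(\mu-\lambda_\sigma)(\varpi_i)+A\,1_{i\notin J}.$$
Thus $e^{-\mu}\mathcal S$ is integrated against a convolution. Its factors are Haar measure on $\mathfrak a_0^\xi$, one measure on each line $\mathbb R\beta^\vee$ with $\beta\in R_\xi$, and one on each line $\mathbb R\varpi_i$ with $i\in L$.

By (1.1), $c_i\ge(1+\kappa)(\mu_0(\varpi_i)-d_i/2)$ for $i\in J$. For $i\notin J$ we have $c_i\geq1$ if $A$ is large. In the terminology of Lemma A.1, this gives three facts.

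* The noncritical factors have total mass $O(1)$.
* The critical factors have mass $O(1)$ on unit segments.
* The factor of a critical root has total mass $O(1+\kappa^{-1})$.

In the exceptional case of that lemma we have $c_1+c_2=\kappa$. So the factor of $\varpi_1$ or that of $\varpi_2$ also has total mass $O(1+\kappa^{-1})$.

Bound the noncritical factors, and the at most $e_n$ factors removed in Lemma A.1, by their total masses. Apply Lemma 2.1 to the rest. The result is $\ll(1+\kappa^{-1})^{e_n}\mathrm{ht}(g)^\kappa\ll\omega_\sigma(g)$.

*Case (U).* Write $\theta_J^+$ as an integral over $P_{J,(2)}(F)\backslash\mathbf G_2(\mathbb A)$. The elements $\gamma$ that occur lie in $P_J(F)$ and in no smaller $P_{J'}(F)$. Hence they lie in Bruhat cells $w$ of support $J$.

Cover the quotient by a Siegel set. Modulo $N_J(\mathbb A)$, its points are bounded right translates of $e^Y$, where $Y=\sum a'_i\varpi_i$ and $a_i'\ge0$ for $i\in J$. The same is true of $ne^Y$ for bounded $n\in N_0(\mathbb A)$. So (2.1) and Lemma 2.2 give
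$$\bar\theta_J(Z_0)\ll\sum_w\int e^{\rho(Z_0+Y)-2\rho_1(Y)}\int\mathcal S(wY-Z_0+Z)\,d\mathsf m_w(Z)\,dY .$$

If $\beta>0$ and $w^{-1}\beta<0$, then $\beta$ is a root of $M_J$ and $\beta(X-wY)\ge0$. Perturb $X$ in a regular dominant direction. We find a Weyl chamber whose closure contains $X-wY$ and on which all these $\beta$ are positive. Let $\mu_0\in\mathcal W\rho$ be the half-sum for this chamber. Then
$$\mu_0(X-wY)=\|X-wY\|_\rho,\qquad\text{where }\|Z\|_\rho=\max_{w'\in\mathcal W}\rho(w'Z).$$

Put $\mu=(1+\kappa)\mu_0$ with $0\le\kappa\le1$. The factors of $e^\mu\mathsf m_w$ have bounded total mass, except possibly those of simple roots of the chamber. These lie on independent lines and have bounded mass on unit segments. By Lemma 2.1, the integral to be estimated is
$$\ll e^{O(\|X'\|)}\,\mathrm{ht}(g)^\kappa\sum_w\iint\exp\Bigl(\sum_{i\notin J}(i-A)a_i-\mathcal E(X,Y)-\kappa\|X-wY\|_\rho\Bigr)\,dY\,da,$$
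where
$$\mathcal E(X,Y)=\|X-wY\|_\rho-\tfrac12\lambda_0(Y-X)-\sum_{i\in J}ia_i.\tag{2.5}$$
By Lemma A.2 the double integral converges for $\kappa=0$, unless $V_E$ is a hyperbolic plane and $J\ne\varnothing$. In that case it is $O(\kappa^{-1})$, and we take $\kappa=(1+\log\mathrm{ht}(g))^{-1}$. ∎

## 3. The spectral side

### 3.1 Decay of the spectral kernels off the diagonal

**Lemma 3.1.** *Let $P$ be a standard parabolic subgroup of $\mathbf G$, let $A>0$, and let $\phi\in C_c^l$ have level $K_0$, with $l$ large. Suppose that $H_0(x)$ and $H_0(y)$ lie within bounded distance of the $M_P$-dominant cone. Then*
$$\sum_\chi|k_{\phi,P,\chi}(x,y)|\ll e^{\rho(H_0(x)+H_0(y))-A\|H_0(x)-H_0(y)\|}.$$

*Proof.* First take $A=0$. Write $\phi$ as a sum of convolutions of two functions in $C_c$, and apply the Cauchy–Schwarz inequality. This reduces the bound to the standard estimate $k_{\phi',P}(x,x)\ll e^{2\rho(H_0(x))}$ on a Siegel set. The bound with $A=0$ also applies to derivatives of the kernels.

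Put $Z=H_0(x)-H_0(y)$. For $Q\subset P$ we use two facts [Z, Lemme 1.5, Corollaire 1.9]. First, $k_{\phi,Q,\chi}(x,y)=0$ unless $H_Q(x)-H_Q(y)$ is bounded. Second,
$$\int_{[N_Q]}k_{\phi,P,\chi}(nx,y)\,dn=\sum_{\delta\in Q(F)\backslash P(F)}k_{\phi,Q,\chi}(x,\delta y).\tag{3.1}$$
By the first fact we may assume that the projection $Z_P$ is bounded and that $\|Z^P\|$ is large.

Let $\hat\alpha$, for $\alpha\in\Delta_0^P$, be the fundamental weights of $M_P$. Then $\|Z^P\|^2=\sum_\alpha c_\alpha\,\alpha(Z)\hat\alpha(Z)$ with $c_\alpha>0$. So for some $\alpha$, the numbers $\alpha(Z)$ and $\hat\alpha(Z)$ have the same sign and size $\gg\|Z\|$. Passing to the adjoint kernel if necessary, we may assume that both are positive.

Let $Q$ be the maximal parabolic subgroup of $P$ omitting $\alpha$. Reduction theory gives $\hat\alpha(H_0(\delta y))\le\hat\alpha(H_0(y))+O(1)$ for $\delta\in P(F)$. Hence every term on the right of (3.1) vanishes.

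On the other hand, $\alpha(H_0(x))\ge\alpha(Z)-O(1)\gg\|Z\|$. Apply Lemma 1.1 to the family $(k_{\phi,P,\chi}(\cdot,y))_\chi$, and bound its derivatives by the case $A=0$. ∎

### 3.2 Alternating sums

In this paragraph and in §4.1 we take $f=\phi_1*\phi_2*\delta_g*\phi_3$. Fix $I\subset I'\subset\Delta$ and put $L=I'\smallsetminus I$. Let $u$ be any measurable function on $P_{I',(2)}(F)\backslash\mathbf G_2(\mathbb A)$ with $|u|\le1$. For $S\subset I'$ and $x\in\mathbf G(\mathbb A)$ put
$$\Theta_{S,\bullet}(x)=\int_{P_{S,(2)}(F)\backslash\mathbf G_2(\mathbb A)}k_{f,P_S,\bullet}(x,y)\,u(y)\,dy,\qquad\Xi_{I,\bullet}^{I'}=\sum_{I\subset S\subset I'}\epsilon_{P_S}\Theta_{S,\bullet}.$$
For the full kernel, unfolding gives
$$\Theta_S=\sum_{J\subset S}(\theta_J)_{P_S},\qquad\theta_J(x)=\sum_{\gamma\in\Sigma_J}\int_{\mathbf G_2(\mathbb A)}f(x^{-1}\gamma y)\,u(y)\,dy.\tag{3.2}$$

**Proposition 3.2.** *If $H_0(x)-X$ is bounded, then, uniformly in $u$,*
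$$\sum_\chi|\Xi_{I,\chi}^{I'}(x)|\ll\sum_{J\subset\Delta}e^{-A\sum_{i\in L\smallsetminus J}a_i}\,b_J(X).\tag{3.3}$$

*Proof.* Let $\Theta'_S$ and $\theta'_J$ be the functions (3.2) for $\phi_2*\delta_g*\phi_3$. Let $\mathcal T_{S,\chi}$ be the integral operator on $[\mathbf G]_{P_S}$ with kernel $k_{\phi_1,P_S,\chi}$.

The $\theta'_J$ have moderate growth by Proposition 2.3. So Lemma 3.1 makes the following integrals absolutely convergent. We have $\Theta_{S,\chi}=\mathcal T_{S,\chi}\Theta'_S$, and by (3.1)
$$(\Theta_{S',\chi})_{P_S}=\mathcal T_{S,\chi}\bigl((\Theta'_{S'})_{P_S}\bigr)\qquad(S\subset S').$$

Apply $1=\prod_{i\in L}\bigl((1-\pi_i)+\pi_i\bigr)$ to $\Xi_{I,\chi}^{I'}$. Since $1-\pi_i$ kills $\Theta_{S',\chi}$ for $i\notin S'$, we get
$$\begin{aligned}\Xi_{I,\chi}^{I'}&=\sum_{I\subset S\subset I'}\ \prod_{i\in S\smallsetminus I}(1-\pi_i)\sum_{S\subset S'\subset I'}\epsilon_{P_{S'}}(\Theta_{S',\chi})_{P_S}\\&=\epsilon_{P_{I'}}\sum_{I\subset S\subset I'}\ \sum_{J:\,J\cup S=I'}\ \prod_{i\in S\smallsetminus I}(1-\pi_i)\,\mathcal T_{S,\chi}\bigl((\theta'_J)_{P_S}\bigr).\end{aligned}$$

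Integrate over a Siegel set of $[\mathbf G]_{P_S}$, where the measure has density $e^{-2\rho(Y)}$. By Lemma 3.1 with a large exponent $A'$, and by (2.3),
$$\sum_\chi\bigl|D\,\mathcal T_{S,\chi}((\theta'_J)_{P_S})(x)\bigr|\ll b_J(X)\int_{\mathfrak a_0}e^{\rho(X-Y)+(C-A')\|X-Y\|}\,dY\ll b_J(X)$$
for each $D$ of bounded degree.

Now apply Lemma 1.1 to the factor $1-\pi_i$ for which $a_i$ is largest. This gains $e^{-A\sum_{i\in S\smallsetminus I}a_i}$. Finally, $J\cup S=I'$ implies $L\smallsetminus J\subset S\smallsetminus I$. ∎

## 4. The geometric side

### 4.1 Alternating sums

**Proposition 4.1.** *The bound (3.3) also holds for $\sum_{\mathfrak o}|\Xi_{I,\mathfrak o}^{I'}(x)|$.*

*Proof.* Let $\theta_{J,\mathfrak o}$ be the part of $\theta_J$ with $\gamma\in\mathfrak o$. Since $\mathfrak o\cap P_J$ is stable under $N_J$, this function is left $N_J(F)$-invariant, and (3.2) holds class by class. Therefore
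$$\Xi_{I,\mathfrak o}^{I'}=\epsilon_{P_{I'}}\sum_{J\subset I'}\ \prod_{i\in L\smallsetminus J}(1-\pi_i)\,(\theta_{J,\mathfrak o})_{P_{I'}}.$$
We have $\sum_{\mathfrak o}|D\theta_{J,\mathfrak o}|\ll\theta_J^+$. Conclude by Lemma 1.1 and (2.3). ∎

### 4.2 Regular semisimple classes

A regular semisimple (rs) class meets no proper $P\in\mathcal F$. So $I_{\mathfrak o}(s,f)$ is then the ordinary orbital integral. Let $I^+_{\mathfrak o}(\sigma,f)$ be this integral with absolute values inside. Then
$$\sum_{\mathfrak o\ \mathrm{rs}}I_{\mathfrak o}^+(\sigma,f)\ll\|f\|_{\omega_\sigma,l}.\tag{4.1}$$
Indeed, use (1.3) and integrate over a Siegel set of $\mathbf G_1$. The dominant cone of $\mathbf G_1$ is the cone $\sum\mathbb R_+\varpi_i$ in case (U), and the union of these cones over $q$ in case (L). On each cone the rs terms are bounded by $\theta_\Delta^+$. Now apply (2.4) with $L=J=\Delta$.

## 5. The relative trace formulae

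Fix a sufficiently regular $T_0$, and let $f\in C_c^\infty$. Let $P=P_I\subset Q=P_{I'}$. Let $\mathbf 1_P^Q$ be the characteristic function of the set of $\sum_{i\notin I}t_i\varpi_i$ with $t_i>0$ for $i\in I'$ and $t_i\le0$ for $i\notin I'$. Define
$$B_{P,\bullet}^Q(s)=\int_{P_{(1)}(F)\backslash\mathbf G_1(\mathbb A)}F^P(x,T_0)\,\mathbf 1_P^Q(h_P(x)-T_0)\,\Xi_{I,\bullet}^{I'}(x)\,|x|^s\,dx,$$
where $\Xi$ is formed with $u=\eta$.

**Lemma 5.1.** *This integral converges absolutely for $|\sigma|<1$. Its product with $\prod_{i\notin I'}\lambda_s(\varpi_i)$ extends to an entire function, and for $|\sigma|\le\sigma_0$*
$$\sum_\bullet\Bigl|\prod_{i\notin I'}\lambda_s(\varpi_i)\cdot B_{P,\bullet}^Q(s)\Bigr|\ll\|f\|_{\omega_\sigma,l}.$$
*The same holds, uniformly, with $u(y)=\eta(y)\,c(h_R(x)-h_R(y))$, where $R\in\mathcal F$ contains $Q$ and $|c|\le1$.*

*Proof.* On $P_{(1)}(F)\backslash\mathbf G_1(\mathbb A)$, the function $F^P(\cdot,T_0)$ is invariant under $N_{P_{(1)}}(\mathbb A)e^{\mathfrak z_P}$ and compactly supported modulo this group [Z, Lemme 1.11 and proof of Proposition 2.5]. So we may write $x=ne^{X+Z}x_1$. Here $n\in[N_{P_{(1)}}]$, $X=\sum_{i\in L}a_i\varpi_i$, $Z\in\mathfrak z_Q$, and $x_1$ lies in a compact set with $h_P(x_1)=T_0$. The measure has density $e^{-2\rho_1(X+Z)}$.

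For $S\subset I'$ we have $k_{f,P_S,\bullet}(e^Zx,e^Zy)=e^{2\rho(Z)}k_{f,P_S,\bullet}(x,y)$. Hence the $N_Q(\mathbb A)$-invariant function $\Xi$ transforms under $e^Z$ by $e^{2(\rho-\rho_2)(Z)}$.

The integral in $Z$ is therefore that of $e^{\lambda_s}$ over the negative orthant. By (1.1) it converges for $|\sigma|<1$, to a constant multiple of $\prod_{i\notin I'}\lambda_s(\varpi_i)^{-1}$.

The remaining integral is bounded, for all $s$, by (1.3), Propositions 3.2 and 4.1, and (2.4). These propositions are uniform in $u$, so $u$ may depend on the point $x$. ∎

**Proposition 5.2.** *For $s\ne\pm1$, we have $I_\bullet(s,f)=\sum_{P\subset Q}B_{P,\bullet}^Q(s)$, the sum being over $P,Q\in\mathcal F$.*

*Proof.* By analytic continuation we may assume $|\sigma|<1$. For $R\in\mathcal F$ and a bounded function $c$ on $\mathfrak z_R$, put
$$\mathcal K_c^R(x)=\sum_{P_S\subset R}\epsilon_{P_S}\sum_{\delta\in P_{S,(1)}(F)\backslash R_{(1)}(F)}\hat\tau_{P_S}^R(h_{P_S}(\delta x)-T_0)\,\Theta_{S,\bullet}(\delta x).$$
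Here $P_S$ runs over the members of $\mathcal F$ contained in $R$, and $u$ is as at the end of Lemma 5.1. Since $f$ has compact support, only the restriction of $c$ to a fixed compact set matters.

Insert the partition of unity of [Z, Lemme 2.1]: for $Q\in\mathcal F$,
$$\sum_{P\subset Q}\ \sum_{\delta\in P_{(1)}(F)\backslash Q_{(1)}(F)}F^P(\delta x,T_0)\,\tau_P^Q(h_P(\delta x)-T_0)=1 .$$
Let $\sigma_P^{Q,R}$ be Arthur's characteristic functions [A1, §6], determined by $\tau_P^Q\hat\tau_Q^R=\sum_{Q\subset Q'\subset R}\sigma_P^{Q',R}$. We obtain
$$\mathcal K_c^R(x)=\sum_{P=P_I\subset Q=P_{I'}\subset R}\ \sum_{\delta\in P_{(1)}(F)\backslash R_{(1)}(F)}F^P(\delta x,T_0)\,\sigma_P^{Q,R}(h_P(\delta x)-T_0)\,\Xi_{I,\bullet}^{I'}(\delta x).$$

Langlands' combinatorial lemma gives $\sum_{R\supset Q}\hat\tau_Q^R\,\mathbf 1_R^R=1$ almost everywhere. Also $\tau_P^Q=\sum_{Q'\supset Q}\mathbf 1_P^{Q'}$. Möbius inversion then yields
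$$\sum_{R\supset Q}\sigma_P^{Q,R}\,\mathbf 1_R^R=\mathbf 1_P^Q .$$
All terms here are nonnegative. So by Lemma 5.1 the integrals
$$\int_{R_{(1)}(F)\backslash\mathbf G_1(\mathbb A)}\mathbf 1_R^R(h_R(x)-T_0)\,\mathcal K_c^R(x)\,|x|^s\,dx\tag{5.1}$$
converge absolutely, uniformly for bounded $c$. For $c=1$ their sum over $R$ is $\sum B_{P,\bullet}^Q(s)$.

By homogeneity under $\mathfrak z_R$, (5.1) equals $C_R\,\mathcal L_R(c)$. Here $C_R=\int_{\mathfrak z_R}\mathbf 1_R^Re^{\lambda_s}$, and $\mathcal L_R(c)$ is the absolutely convergent integral over the slice $h_R(x)=T_0$.

Now integrate first over $y$ in (1.2). Use Arthur's identity
$$\hat\tau_P(Z-Z')=\sum_{R\supset P}\epsilon_R\,\hat\tau_P^R(Z)\,\Gamma'_R(Z,Z')$$
with $Z=h_P(\delta_1x)-T_0$ and $Z'=T-T_0+h_P(\delta_1x)-h_P(\delta_2y)$. For $Z'$ in a compact set, $\Gamma_R'(\cdot,Z')$ is bounded and supported in a fixed compact subset of $\mathfrak z_R$. So the terms can be integrated separately, and
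$$I_\bullet^T(s,f)=\sum_R\epsilon_R\,\mathcal L_R\bigl(p_R(T-T_0+\cdot)\bigr),\qquad p_R(Z')=\int_{\mathfrak z_R}\Gamma_R'(Z,Z')\,e^{\lambda_s(Z)}\,dZ .$$
By [Z, Lemmes 3.5, 4.4], $p_R$ is a polynomial-exponential whose purely polynomial part is the constant $\epsilon_RC_R$. Its translates have the same purely polynomial part. Hence $I_\bullet(s,f)=\sum_RC_R\,\mathcal L_R(1)$. ∎

**Proof of Theorems 0.1 and 0.2.** The bounds follow from Lemma 5.1, Proposition 5.2 and (1.1).

At each level, $C_c^\infty$ is dense in $\mathcal C(\omega_\sigma)$: approximate $f$ by $\phi*f*\phi$, and then truncate the middle factor. So the maps $f\mapsto(I_\chi)_\chi$ and $f\mapsto(I_{\mathfrak o})_{\mathfrak o}$ extend uniquely to continuous maps into $\ell^1$. The identity (0.1) and the equivariance properties proved in [Z] pass to the limit. ∎

## 6. Optimality of the weights

### 6.1 Linear groups

**Proposition 6.1.** *Let $\mathcal R\subset\mathbb C$ be compact. There are functions $f_k$ of fixed level and elements $g_k$, with $\mathrm{ht}(g_k)\to\infty$ and $\|f_k\|_{\omega,l}\ll\omega(g_k)$ for every weight $\omega$ and every $l$, such that*
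$$\mathcal N_k(s)=\mathrm{ht}(g_k)^{-\sigma}\sum_{\mathfrak o\ \mathrm{rs}}|I_{\mathfrak o}(s,f_k)|$$
*satisfies, uniformly for $s\in\mathcal R$ with $\sigma>0$,*
$$\liminf_k\mathcal N_k(s)\gg|L(1+s,\eta)|\,\Bigl|\frac{\zeta_F(1+2\sigma)}{\zeta_F(1+2s)}\Bigr|^{1/8}.\tag{6.1}$$

*Proof. The classes.* To $(g,\tilde g)\in\mathbf G$ attach $z=y\bar y^{-1}$, where $y=g^{-1}\tilde g$. Double cosets correspond to $G$-conjugacy classes of such $z$. We only use classes with $\det z=1$.

Let $e_0^*$ be the linear form with kernel $V$ and $e_0^*(e_0)=1$, and put $\iota=1-2e_0e_0^*$. The invariants $c_j=\mathrm{tr}\wedge^jz$ and $c'_j=\mathrm{tr}\wedge^j(z\iota)$, for $1\le j\le n$, satisfy $\bar c_j=c_{N-j}$ and $\bar c_j'=-c'_{N-j}$. They are coordinates on an affine $F$-space $\mathcal A$ of dimension $2n$.

Suppose $z$ has distinct eigenvalues $z_i$ with spectral projectors $\Pi_i$, and put $p_i=e_0^*\Pi_ie_0$. Then
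$$c_j=\sum_{|J|=j}\prod_{i\in J}z_i,\qquad c'_j=\sum_{|J|=j}\Bigl(1-2\sum_{i\in J}p_i\Bigr)\prod_{i\in J}z_i.\tag{6.2}$$
The resultant $\mathcal D\in F[\mathcal A]$ of the characteristic polynomials of $z$ and $z\iota$ equals
$$\pm2^N\prod_ip_i\prod_{i<j}(z_i-z_j)^2=\pm2^N\det(e_0^*z^{i+j}e_0)_{0\le i,j\le n}.$$
The rs locus is a $G$-torsor over $\{\mathcal D\neq0\}$ [JR]. So each $a\in\mathcal A(F)$ with $\mathcal D(a)\ne0$ defines one rs class.

The polynomial $\mathcal D$ is geometrically irreducible. Indeed, its zero set is the image of an affine bundle over $\mathbb G_m$, namely the variety of pairs of polynomials with a marked common root. Moreover $\mathcal D$ is squarefree in the $p_i$.

Put
$$\mathsf t(g,\tilde g)=\bigl|\det(e_0^*,e_0^*z,\dots,e_0^*z^n)/\det g\bigr|_E^{1/2}.$$
For rational rs $\gamma$, the product formula gives $\mathsf t(x^{-1}\gamma y)=|x|$. So for factorizable $f$, the integral $I_a(s,f)$ is the product of the $\eta_v$-twisted local orbital integrals of $f_v\mathsf t_v^s$.

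*A split place.* Fix a finite place $v_0\nmid2N$ that splits in $E$, with maximal ideal $\mathfrak p$. Let $K_1$ denote principal congruence subgroups of level $\mathfrak p$. Take a diagonal $t\in\mathrm{SL}_N(F_{v_0})$ with $|t_1|>\dots>|t_N|$. Take $k_0\in\mathrm{GL}_N(\mathcal O_{v_0})$ such that all coordinates of $k_0^{-1}e_0$ are $1$ and all those of $e_0^*k_0$ are $1/N$. Put
$$g_k=(1,1,k_0t^kk_0^{-1},1)\in\mathbf G(F_{v_0})=\mathrm{GL}_n(F_{v_0})^2\times\mathrm{GL}_N(F_{v_0})^2 .$$
Let $f_{k,v_0}$ be the characteristic function of $K_1g_kK_1$ divided by its volume, which is $\asymp\mathrm{ht}(g_k)^2$.

By the Iwahori factorization, every element of $K_1t^kK_1$ is $K_1$-conjugate to a diagonal matrix with entries $z_i\in t_i^k(1+\mathfrak p)$; see [C]. The Vandermonde formula then shows that $\mathsf t_{v_0}=\mathrm{ht}(g_k)$ on the support of $f_{k,v_0}$.

The image of this support contains the box $\mathcal U_k\subset\mathcal A(F_{v_0})$ defined by
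$$c_j\,(t_1\cdots t_j)^{-k}\in1+\mathfrak p,\qquad c_j'\,(t_1\cdots t_j)^{-k}\in1-2j/N+\mathfrak p .$$
Indeed, the $z_i$ are recovered from the Newton polygon. The $p_i\equiv1/N$ are then recovered from (6.2), which is triangular modulo $\mathfrak p$ after rescaling.

The box has volume $\asymp\mathrm{ht}(g_k)^2$. On it, the local factor has modulus $\gg\mathrm{ht}(g_k)^{\sigma-2}$.

*The other places.* Let $\mathcal V\ni v_0$ be a large finite set of places. For $v\in\mathcal V\smallsetminus\{v_0\}$, fix $f_v\ge0$ supported near an rs point with $\det z=1$, and positive there. If the support is small, the local factor is bounded away from $0$ for $s\in\mathcal R$ and $a$ in some ball $\mathcal U_v$.

For $v\notin\mathcal V$, let $f_v$ be the unit of the Hecke algebra. Put $y_v=\pm q_v^{-s}$, with the sign $+$ if $v$ splits and $-$ otherwise. For integral $a$, the local factor is, up to sign, the usual lattice count [JR, Y]
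$$Z_v(a,s)=\sum_{\Lambda^-\subset\Lambda\subset\Lambda^+}y_v^{\,\mathrm{length}(\Lambda^+/\Lambda)}.$$
Here $\Lambda$ runs over the lattices of $\tilde V_v$ whose extension to $E$ is $z$-stable. The lattice $\Lambda^-$ is the smallest one containing $e_0$, and $\Lambda^+$ is the largest one on which $e_0^*$ is integral. The length of $\Lambda^+/\Lambda^-$ is $v(\mathcal D(a))$. So $Z_v=1$ if $v(\mathcal D(a))=0$, and $Z_v=1+y_v$ if $v(\mathcal D(a))=1$.

This defines $f_k$, and the bound on its norms is clear.

*Averaging.* Let $\mathcal A_k$ be the set of $a\in\mathcal A(F)$ that lie in $\mathcal U_k$ and in all the $\mathcal U_v$, and are integral outside $\mathcal V$. No nontrivial character of $[\mathcal A]$ is trivial on $\mathcal A(F_{v_0})$. Hence $\#\mathcal A_k\asymp\mathrm{ht}(g_k)^2$ for large $k$, and $\mathcal A_k$ equidistributes in $\prod_{v\notin\mathcal V}\mathcal A(\mathcal O_v)$. It follows that $\mathcal N_k(s)$ is $\gg$ the mean of $|\prod_{v\notin\mathcal V}Z_v(a,s)|$ over $\mathcal A_k$.

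Let $Z^+(a)$ be this product with each $y_v$ replaced by $q_v^{-\sigma/2}$. By (4.1) at $\sigma/2$, the mean of $Z^+$ is bounded in $k$. For every $B>1$,
$$\Bigl|\prod_{v\notin\mathcal V}Z_v(a,s)-\prod_{v\notin\mathcal V,\ q_v\le B}Z_v(a,s)\Bigr|\le B^{-\sigma/2}Z^+(a).$$

By the Lang–Weil estimate, the condition $v(\mathcal D)=1$ has density $q_v^{-1}+O(q_v^{-3/2})$, and $v(\mathcal D)\ge2$ has density $O(q_v^{-2})$. Let $k\to\infty$ and then $B\to\infty$. We get
$$\liminf_k\mathcal N_k(s)\gg\prod_{v\notin\mathcal V}\Bigl(1+\frac{|1+y_v|-1}{q_v}+O(q_v^{-3/2})\Bigr).$$
For $|y|\le1$ we have $|1+y|-1\ge\mathrm{Re}\,y+\frac18(|y|^2-\mathrm{Re}\,y^2)$. This gives (6.1). ∎

**Proof of Theorem 0.3, parts 1 and 2.** The right side of (6.1) is positive, which proves part 1 for $\sigma>0$. For $\sigma<0$, use $\det(e_0,ze_0,\dots,z^ne_0)^{-1}$ in the definition of $\mathsf t$. This exchanges the roles of $\Lambda^\pm$ and replaces $s$ by $-s$.

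For part 2, fix a bounded interval of $i\mathbb R$, and let $\mathcal R$ be a neighbourhood of it. By Baire's theorem it suffices to show that the $\mathcal N_k$ are not uniformly bounded on any segment $[s_1,s_2]$ of this interval.

Suppose they were. Consider a small isosceles triangle in $\sigma\ge0$ with this base. By (4.1), $\mathcal N_k(s)\ll\sigma^{-2}$ there. So the subharmonic functions $|(s-s_1)(s-s_2)|^2\mathcal N_k(s)$ are uniformly bounded on the boundary of the triangle, hence inside it.

But let $s$ tend to a nonzero interior point of the base. The right side of (6.1) is then $\gg\sigma^{-1/8}$, because $L(\cdot,\eta)$ does not vanish on the line of real part $1$. This is a contradiction. ∎

### 6.2 Unitary groups

**Proof of Theorem 0.3, part 3.** Put $\varphi(z)=\sum_{\gamma\in\mathbf G(F)}1_\Omega(\gamma z)$. Choose $\Omega$ so that $\varphi\ge1$ on two thirds of $[\mathbf G]$ in measure. Then, for all $g$,
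$$\sum_{\gamma\in\mathbf G(F)}\Phi_g(\gamma)=\int_{[\mathbf G]}\varphi(z)\varphi(zg)\,dz\ge\tfrac13\mathrm{vol}[\mathbf G].$$
Since $\mathbf G(F)$ is Zariski dense, finitely many rational translates of the rs locus cover $\mathbf G$.

Take $\phi\ge0$ in $C_c^\infty$, equal to $1$ on a large compact set, and put $f=\phi*\delta_g*\phi$. For $x,y$ near $1$ we then have $\sum_{\gamma\ \mathrm{rs}}f(x^{-1}\gamma y)\gg\sum_\gamma\Phi_g(\gamma)\gg1$. So $\sum_{\mathfrak o\ \mathrm{rs}}J_{\mathfrak o}(f)\gg1$, whereas $\|f\|_{\omega,l}\ll\omega(g)$. ∎

**Proof of Theorem 0.3, part 4.** Here $\Delta=\{1\}$ and $P_\varnothing=B\times\tilde B$. Let $\mathfrak C\subset B(F)\backslash U(\mathbb A)$ be the cusp above $T_0$. It injects into $[U]$.

Sum Proposition 5.2 over $\mathfrak o$. By (3.2), $\Xi_\varnothing^\Delta=\theta_\Delta+(1-\pi_1)\theta_\varnothing$ and $\Xi_\varnothing^\varnothing=-\pi_1\theta_\varnothing$. The last assertion of Proposition 2.3 controls the terms containing $\theta_\varnothing$. So, for $f\ge0$,
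$$\sum_{\mathfrak o}J_{\mathfrak o}(f)\ge\int_{\mathfrak C}\int_{\mathfrak C}\ \sum_{\gamma\in U(F)\smallsetminus B(F)}\ \sum_{\tilde\gamma\in\tilde B(F)}f(x^{-1}\gamma y,x^{-1}\tilde\gamma y)\,dx\,dy-O(\|f\|_{1,l}).$$

Take $f=\phi^{*2j}\otimes\tilde\phi$. Here $\phi,\tilde\phi\in C_c^\infty$ are nonnegative, symmetric, spherical, of integral $1$, and positive on large compact sets. The norms $\|f\|_{1,l}$ are bounded in $j$.

The only vectors of $L^2([U])$ fixed by $\phi*\phi$ are the constants. So the automorphic kernel of $\phi^{*2j}$ tends pointwise to $\mathrm{vol}[U]^{-1}$. By (2.1), its part indexed by $B(F)$ is $O_{x,y}(c^{2j})$, where $c=\int\phi\,e^{\rho_1\circ H_0}$. Since $\int\phi=\int\phi\,e^{2\rho_1\circ H_0}=1$, the Cauchy–Schwarz inequality gives $c<1$.

By Fatou's lemma, the lower limit of the double integral is at least a positive multiple of
$$\int_{\mathfrak C}\int_{\mathfrak C}\sum_{\tilde\gamma\in\tilde B(F)}\tilde\phi(x^{-1}\tilde\gamma y)\,dx\,dy .$$
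In the coordinates of §1.2, the sum is $\gg e^{2x_1}$ for $|x_1-y_1|\le1$, and the measure is $e^{-x_1-y_1}dx_1\,dy_1$. So this integral diverges. ∎

## Appendix A. Two lemmas

**Lemma A.1** (case (L)). *Let $\xi\in\mathcal W$ be an involution of support $J$. There is $\mu_0$ in the convex hull of $\mathcal W\rho$, vanishing on $\mathfrak a_0^\xi$, such that*
$$\mu_0(\beta^\vee)\ge\rho_\beta(\beta^\vee)\quad(\beta\in R_\xi),\qquad\mu_0(\varpi_i)\ge d_i/2\quad(i\in J).$$
*Call $\beta^\vee$ or $\varpi_i$ critical when equality holds. After removing at most one coroot, the critical vectors are linearly independent modulo $\mathfrak a_0^\xi$. There is one exception: for $n=q=2$, the vectors $\varpi_1,\varpi_2$ may be critical and congruent, and one must also remove either one of them.*

*Proof.* On each factor, call the transpositions $(j<j')$ of $\xi$ *arcs*. An arc *covers* $i\in\Delta$ if $j\le i<j'$. So $J$ is the set of covered indices.

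Order the arcs of each factor by increasing distance from $q$ to $[j,j']$, breaking ties by decreasing length. An arc then precedes all arcs nested in it. On the factor with $m$ points, let $\mu_0$ have the coefficient $\mu_k=(m+1-2k)/2$ at the left end of the $k$-th arc, $-\mu_k$ at its right end, and $0$ at fixed points. This is an average of elements of $\mathcal W\rho$, and it vanishes on $\mathfrak a_0^\xi$.

The quotient $\mathfrak a_0/\mathfrak a_0^\xi$ has a basis indexed by the arcs of both factors. We write $\zeta_k$ for the class of $\mathsf e_j$, where $j$ is the left end of arc $k$. The class of $\varpi_i$ is the sum of the basis vectors of the arcs covering $i$.

*Roots.* Normalize $\beta^\vee=\mathsf e_j-\mathsf e_{j'}$, so that $\rho_\beta(\beta^\vee)=1$. The inversions of $\xi$ are of three kinds.

* The class is $\zeta_k-\zeta_{k'}$, with arc $k'$ nested in arc $k$. The value of $\mu_0$ is $k'-k$.
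* The class is $\zeta_k+\zeta_{k'}$. The value is $\mu_k+\mu_{k'}$.
* The class is $\zeta_k$, with a fixed point under arc $k$. The value is $\mu_k$.

All these values are at least $1$. The critical coroots of the first kind are the $\zeta_{k-1}-\zeta_k$ with arc $k$ nested in arc $k-1$. Each factor has at most one further critical coroot, which we call *terminal*. It is a multiple of the basis vector of the last arc. It exists only if that factor has no fixed point, or exactly one, lying under the last arc.

*Indices.* Let $i<q$; the case $i\ge q$ is symmetric. In a factor that covers $i$, let $k$ be the first arc doing so. Its distance to $q$ is at most $q-i-1$. So all earlier arcs lie entirely to the right of $i$. The factor has $m-i$ points to the right of $i$, whence
$$m-i\ge2k-1,\qquad\text{that is,}\qquad\mu_k\ge d_i/2.\tag{A.1}$$
This proves the inequalities of the lemma.

If $\varpi_i$ is critical, then exactly one arc of the two factors covers $i$, and (A.1) is an equality. That arc is nested in no other.

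An arc carries at most one critical index on each side of $q$. Suppose it carries two, $i<q\le i'$. Then every earlier arc would be nested in it, so $k=1$ and $i=N-i'=m-1$. This forces $m=n=q=2$, which is the stated exception.

*Independence.* Apart from that exception, each arc $k$ contributes at most one nonterminal critical vector, namely $\zeta_k$ or $\zeta_{k-1}-\zeta_k$. These vectors are independent, by triangularity.

It remains to show that the two terminal coroots cannot both lie in their span. Suppose that the terminal coroot of one factor does. Then in that factor the arcs $k,k+1,\dots$, up to the last one, are successively nested, and arc $k$ carries a critical index $i$. Say $i<q$.

Since (A.1) is an equality, every point of the factor to the right of $i$ is an end of one of the first $k$ arcs. The point $1$ is an end of an arc of index at least $k$, or the fixed point. So arc $k$ starts at $1$ and covers all indices up to $i$. If $q<N$, the arc ending at $N$ has distance at most $q-i-1$ to $q$. So it covers all indices $j\ge2q-i-1$.

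Thus this factor covers every $j\in\Delta$ with $|j+\frac12-q|\ge|i+\frac12-q|$. If both factors had this property, one of the two critical indices would be covered twice. This is impossible. ∎

**Lemma A.2** (case (U)). *Let $w\in\mathcal W$ have support $J$. Let $X=\sum a_i\varpi_i$ and $Y=\sum a_i'\varpi_i$, with $a_i,a_i'\ge0$ for $i\in J$. Then the quantity (2.5) satisfies*
$$\mathcal E(X,Y)\gg\|X-Y\|+\sum_{i\in J}a_i,$$
*unless $(n,r)=(2,1)$ and $J=\{1\}$. In that case, uniformly for $0\le\kappa\le1$,*
$$\mathcal E(X,Y)+\kappa\|X-wY\|_\rho\gg\|X-Y\|+\kappa a_1 .$$

*Proof.* Adding the same combination of the $\varpi_i$ with $i\notin J$ to $X$ and $Y$ changes nothing. So assume that all $a_i,a_i'\ge0$.

For $t>0$, let $k=k(t)$ and $k'=k'(t)$ be the numbers of coordinates $x_j$ and $y_j$ exceeding $t$, and put $\varpi_0=0$. Then $X=\int\varpi_k\,dt$ and $Y=\int\varpi_{k'}\,dt$. Write $w=(w_1,w_2)$ and $z_j(t)=\|\varpi_k-w_j\varpi_{k'}\|_1$. Each coordinate of $\varpi_k-w_j\varpi_{k'}$ has a sign independent of $t$. Hence $\|X-w_jY\|_1=\int z_j\,dt$.

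The means of the coefficients of $\rho$ on the two factors are $(n-r)/2\ge r/2$ and $(N-\tilde r)/2\ge(r+1)/2$. The Weyl groups consist of all signed permutations. Therefore
$$\mathcal E\ge\int e(t)\,dt,\qquad e(t)=\frac{n-r}2z_1+\frac{r+1}2z_2-\frac{k'-k}2-k\,1_{k\in J}.$$
There are three cases.

* If $k=k'\notin J$, then $e=z_1=z_2=0$.
* If $k\ne k'$, then $z_1,z_2\ge1$, so $e\ge r+\frac12-\frac{k+k'}2\ge1$.
* If $k=k'\in J$, then $z_1,z_2$ are even and not both zero. So $e\ge1$, unless $n=2r$, $k=r$, $z_1=2$ and $z_2=0$. For these exceptional $t$ we have $e=0$.

Let $t_0$ be the measure of the set of exceptional $t$, and $t_1$ that of the set where $e\ge1$. Then
$$\mathcal E\ge t_1,\qquad\|X-Y\|\ll t_1,\qquad\sum_{i\in J}a_i\le t_0+t_1 .$$
This settles the case $t_0=0$.

If $t_0>0$, then $\varpi_r-w_1\varpi_r=2\mathsf e_j$ for some $j$. So $X-w_1Y$ has a coordinate at least $2t_0$, and $\|X-wY\|_\rho\ge(2r-1)t_0$. Consequently $\mathcal E\ge(r-1)t_0-O(t_1)$. For $r\ge2$ this gives $\mathcal E\gg t_0+t_1$. For $r=1$ we get $\mathcal E+\kappa\|X-wY\|_\rho\ge t_1+\kappa t_0$. ∎
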